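# A sharp theory for estimating information transfer in nonlinear systems

Claude

*Autonomous unpublished manuscript*

**Abstract**

The accuracy with which the Liang-Kleeman rate of entropy transfer (RET) between two variables can be estimated from one time series is determined, for nonlinear stochastic systems with unknown deterministic forcing and additive or multiplicative noise. The systems are stationary, periodic and $D$-dimensional, with known non-degenerate diffusivity. Their forcing, and its derivative with respect to the causal variable, have $s\ge1$ bounded derivatives. No separability or parametric form is assumed. We introduce a debiased version of the Causal Sensitivity Method of Pires, Docquier and Vannitsem, and prove that its error on a continuous record of length $L$ is of order

$$L^{-\min\left\{\frac12,\ \frac{4s+2}{4s+D-1}\right\}} .$$

We also prove that no estimator has a smaller order of error over the class. The accuracy $L^{-1/2}$ of a parametric fit is therefore attainable if and only if $D\le4s+5$. For $D\le 4s+4$ the estimator is asymptotically normal, has the least possible asymptotic variance, and yields confidence intervals and a significance test. When the equation of the consequential variable is known, the error is of order $L^{-1/2}$ in every dimension.

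## 1. Introduction

Deciding from observations whether one variable drives another is an old problem, treated through prediction by Granger [1] and through information theory by Schreiber [2]. Liang and Kleeman [3] approached it from the equations of motion, by asking how much of the entropy change of one variable is due to another. Liang later obtained the resulting rate of entropy transfer (RET) for multivariate stochastic systems [4], and a widely used estimator based on a linear model [5].

Pires, Docquier and Vannitsem [6] extended the estimation to nonlinear systems. Their Causal Sensitivity Method (CSM) writes the RET in terms of derivatives of conditional expectations, which are fitted by regression when the forcings are sums of separable terms. If the equations are unknown, a model is fitted first (MF). The method has been applied to a reduced atmospheric model [7]. Recently Huang, Liang and Navarra [8] gave a Koopman estimator (KNIF), which covers subspaces and approximates the RET within a finite dictionary of functions. Huang and Liang [9] derived a central limit theorem and a significance test for linear Gaussian systems.

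The error of the nonlinear estimators has so far been assessed on examples. To our knowledge, there is no convergence rate, lower bound or valid confidence interval for the RET of a system whose forcing is an unknown nonlinear function. The curse of dimensionality and the need for significance tests are both raised in [6] as obstacles to applications. The objective of this work is to resolve these questions for the RET between two single variables. We obtain:

a) An exact expression for the error of a CSM-type formula evaluated with a wrong model, and a correction that removes its leading part.

b) An estimator, the debiased CSM (DCSM), with a proven error bound in every dimension.

c) Its limit law and efficiency, with confidence intervals, below a critical dimension.

d) A lower bound for all estimators which matches b), with no logarithmic gap.

Several ideas are borrowed from statistics. Correcting a fit by weighted residuals on separate data is the principle of doubly robust estimation [10,11]. Higher-order corrections go back to Birgé and Massart [12] and Robins et al. [13,14], and lower bounds based on paired random perturbations to [15]. The reduced variance of density estimates along a diffusion path is due to Dalalyan and Reiss [16]. Efficient inference on other functionals of diffusions is studied in [17,18]. What is new here is the expansion of the RET, an anisotropic correction adapted to it, and a lower bound for the RET along a single dependent trajectory.

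Section 2 presents the systems and the error identity. Section 3 describes the estimator and Section 4 gives its accuracy and optimality. Section 5 discusses the results and their limits. The appendices contain the proofs, technical estimates and a list of symbols.

## 2. Theory of the estimation error

### 2.1. The class of systems

Let us consider the Itô system

$$d\mathbf X=\mathbf F(\mathbf X)\,dt+\mathbf B(\mathbf X)\,d\mathbf W \tag{1}$$

on the periodic state-space $(\mathbb R/\mathbb Z)^D$, $D\ge2$. The diffusivity $\mathbf G=\mathbf B\mathbf B^T$ is known, smooth and positive definite, and we take $\mathbf B=\mathbf G^{1/2}$. The forcing $\mathbf F$ is unknown. The process is stationary, with probability density function (pdf) $\rho$, and is observed on $0\le t\le L$. Its generator is $\mathcal A=\mathbf F\cdot\nabla+\frac12\mathbf G:\nabla^2$.

We write $x=X_i$ for the consequential variable, $y=X_j$ for the causal variable, and $z=X_{\sim j}$ for all variables other than $y$. Thus $z$ consists of $x$ and the outer variables. We set $f=F_i$, $g=g_{i,i}$, and

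$$\bar u=\int u\,dy,\qquad E(u)=\int u\rho\,d\mathbf X .$$

Smoothness is measured by the Sobolev norms $W^{m,p}$, with $H^m=W^{m,2}$, and by the norms

$$\|u\|_{W_*^{m,p}}=\|u\|_{W^{m,p}}+\|\partial_yu\|_{W^{m,p}},$$

which also control the sensitivity to the causal variable. With $\langle k\rangle=(1+|k|^2)^{1/2}$, the squared norm of $H_*^m=W_*^{m,2}$ is equivalent to $\sum_k\langle k\rangle^{2m}\langle k_y\rangle^2|u_k|^2$, where $u_k$ are the Fourier coefficients.

For an integer $s\ge1$ and $M>0$, the class of systems is

$$\mathcal C(s,M)=\{\mathbf F:\ \|\mathbf F\|_{W_*^{s,\infty}}\le M\}. \tag{2}$$

Put $p=8D$. There are positive constants $m_0,M_1$, depending only on $s,M,D,\mathbf G$, such that (Appendix B.1)

$$\rho\ge m_0,\qquad \|\rho\|_{W_*^{s+1,p}}\le M_1. \tag{3}$$

The symbol $\lesssim$ denotes inequality up to a constant of the same kind. The symbols $O_P$ and $o_P$ denote orders in probability as $L\to\infty$, always uniformly over $\mathcal C(s,M)$.

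### 2.2. The RET and its sensitivities

Let $q(x,y)$ be the joint pdf of the pair, $c=q/\bar q$ the conditional pdf of $y$ given $x$, and $\varphi=\partial_xc$. The pdf of $z$ is $\bar\rho$. Liang's formula [4], which is Eq. (22) of [6], reads

$$\theta\equiv T(X_j\to X_i)=\int\Gamma c\,dx\,dy,\qquad \Gamma(x,y)=\int\Big[-\partial_x(f\bar\rho)+\tfrac12\partial_x^2(g\bar\rho)\Big]dX_{\sim(i,j)} . \tag{4}$$

It contains both the deterministic and the stochastic RET. Integration by parts gives

$$\theta=E(H),\qquad H(z)=\int\Big(f\,\partial_xc+\tfrac12g\,\partial_x^2c\Big)dy . \tag{5}$$

This is the generator form of [8]. For separable $f$ and $g$ it reduces to the CSM formulas (36a,b) of [6].

The RET depends on $f$, $\bar\rho$ and $q$. The corresponding sensitivities are, respectively,

$$w=\frac{\varphi\bar\rho}{\rho},\qquad h_1=H-\theta,\qquad h_2=\frac{\Gamma-\overline{\Gamma c}}{\bar q}. \tag{6}$$

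Both $h_1$ and $h_2$ have zero mean. Let $v$ solve $\mathcal Av=-(h_1+h_2)$, let $\mathbf n_x$ be the unit vector along $x$, and define

$$\boldsymbol\zeta=w\,\mathbf n_x+\nabla v,\qquad \sigma^2=E(\boldsymbol\zeta^T\mathbf G\boldsymbol\zeta). \tag{7}$$

The effect of using wrong functions in (5) is given by the next result, proven in Appendix A.1.

**Theorem 1**

Let $\hat f$ and $\hat w$ be bounded functions, let $\hat c(x,y)\in H^2$, and let $\hat H$ be given by (5) with $\hat f,\hat c$ in place of $f,c$. Then

$$E(\hat H)+E[\hat w(f-\hat f)]-\theta=\int\Gamma(\hat c-c)\,dx\,dy+\int(f-\hat f)\,(\rho\hat w-\bar\rho\,\partial_x\hat c)\,d\mathbf X . \tag{8}$$

Substituting a fitted model in the CSM corresponds to $\hat w=0$, and the last term is then of first order in the model error. If $\hat w$ approximates $\bar\rho\,\partial_x\hat c/\rho$, that term becomes a product of two errors. The added quantity $E[\hat w(f-\hat f)]$ can be estimated without knowing $f$, because it is the mean of the weighted residual $\hat w\,(dX_i-\hat f\,dt)$ per unit time.

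## 3. The debiased Causal Sensitivity Method (DCSM)

### 3.1. Time averages and resolutions

The record is cut into four blocks $\mathcal B_b=[(b-1)L/4+(\log L)^2,\ bL/4]$, of common length $\tau$. On each of them we form

$$S_b[u]=\frac1\tau\int_{\mathcal B_b}u(\mathbf X)\,dt,\qquad I_b[u]=\frac1\tau\int_{\mathcal B_b}u(\mathbf X)\,dX_i .$$

The second integral is the limit of dyadic forward sums, and is set to zero if the limit does not exist. For a fixed Lipschitz $u$ it is almost surely the Itô integral.

Let $\psi_k=\exp(2\pi\mathrm i\,k\cdot\mathbf X)$. For a finite symmetric set $\Omega$ of wavenumbers, $\Pi_\Omega$ denotes the Fourier projection, and

$$\tilde\rho_b^{\,\Omega}=\sum_{k\in\Omega}S_b[\psi_{-k}]\,\psi_k,\qquad \tilde m_b^{\Omega}=\sum_{k\in\Omega}I_b[\psi_{-k}]\,\psi_k$$

are unbiased estimates of $\Pi_\Omega\rho$ and $\Pi_\Omega(f\rho)$. We put

$$d=\max(D,4s+4),\qquad K=L^{2/(4s+d-1)},\qquad \varepsilon_L=K^{-2s-1}. \tag{9}$$

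Four sets of wavenumbers are used. The sets $Q_1$ and $Q_2$ are the cubes $\max_l|k_l|\le K^{1/2}$ and $\max_l|k_l|\le K^{3/4}$. The other two are

$$\Lambda=\{k:\ \langle k\rangle^{2s+1}\langle k_y\rangle\le K^{2s+1}\},\qquad \Lambda_0=\{k\text{ in the }(x,y)\text{ plane}:\ \langle k\rangle^{s}\langle k_y\rangle\le L^{3/10}\}. \tag{10}$$

The set $\Lambda$ reaches wavenumber $K$ in $z$ only where the causal wavenumber $k_y$ is small. This saves one dimension in the variance.

### 3.2. Steps of the method

1) *Conditional pdf.* Put $\hat q=\tilde\rho_1^{\,\Lambda_0}$, $\hat c=\hat q/\bar{\hat q}$ and $\hat\varphi=\partial_x\hat c$. If $\min\bar{\hat q}<m_0/2$, take $\hat c=1$ instead.

2) *Preliminary fit.* Choose $\hat\rho$ minimizing $\|\hat\rho-\tilde\rho_1^{\,Q_1}\|_p$ among the functions that satisfy (3). Then choose $\hat f$ minimizing $\|\hat f\hat\rho-\tilde m_1^{Q_1}\|_p$ subject to $\|\hat f\|_{W_*^{s,\infty}}\le M$. Both problems are convex and need only be solved within $1/L$. A measurable choice is the first suitable element of a fixed countable $L^p$-dense subset.

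3) *Weight.* Define

$$\hat R=\bar{\hat\rho}/\hat\rho,\qquad Nu=\bar u-\hat Ru,\qquad \delta_b^\Omega=\tilde\rho_b^{\,\Omega}-\Pi_\Omega\hat\rho,$$

$$\hat w=\hat\varphi\left[\hat R+\frac{N\delta_2^\Lambda}{\hat\rho}-\frac{(N\delta_2^{Q_2})\,\delta_3^{Q_2}}{\hat\rho^{\,2}}\right]. \tag{11}$$

4) *Corrected RET.* With $\hat H$ as in Theorem 1, put

$$\hat\theta_1=S_4[\hat H]+I_4[\hat w]-S_4[\hat w\hat f]. \tag{12}$$

5) *Averaging.* The DCSM estimate $\hat\theta$ is the mean of (12) over the four cyclic permutations of the blocks.

The weight (11) comes from the following exact identity, in which $\delta=\rho-\hat\rho$:

$$\frac{\bar\rho}{\rho}=\hat R+\frac{N\delta}{\rho}=\hat R+\frac{N\delta}{\hat\rho}-\frac{(N\delta)\,\delta}{\hat\rho^{\,2}}+\frac{(N\delta)\,\delta^2}{\hat\rho^{\,2}\rho}. \tag{13}$$

The weight need not converge to $w$. Its bias is small, and its fluctuations are averaged out by the fourth block.

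## 4. Accuracy of the estimated RET

### 4.1. Error of the DCSM

Let us define

$$r_L=L^{-\min\left\{\frac12,\ \frac{4s+2}{4s+D-1}\right\}} . \tag{14}$$

We have the following result, proven in Appendices A.2–A.4.

**Theorem 2**

For every $D\ge2$ and every integer $s\ge1$,

$$\hat\theta-\theta=\frac1L\int_0^L\boldsymbol\zeta(\mathbf X)^T\mathbf B(\mathbf X)\,d\mathbf W+O_P(\varepsilon_L)+o_P(L^{-1/2}). \tag{15}$$

In particular, $\hat\theta-\theta=O_P(r_L)$.

Indeed, $\varepsilon_L=r_L$ for $D\ge4s+5$, whereas $\varepsilon_L=L^{-(4s+2)/(8s+3)}=o(L^{-1/2})$ for $D\le4s+4$.

**Corollary of Theorem 2**

If $f$ is known, take $\hat f=f$ and $\hat w=0$. The resulting estimator has error $O_P(L^{-1/2})$ in every dimension, whether or not $f$ and $g$ are separable.

In that case only a two-dimensional pdf is estimated. We note also that if $g$ does not depend on $y$, it drops out of $\hat H$, since $\int\hat c\,dy=1$.

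### 4.2. Efficiency and confidence intervals

An estimator is called *regular* at $\mathbf F$ if the limit law of $\sqrt L$ times its error is the same under the forcings $\mathbf F+\boldsymbol\Psi/\sqrt L$, for all smooth $\boldsymbol\Psi$. The next theorem and its corollary are proven in Appendix A.5.

**Theorem 3**

Let $D\le4s+4$ and $\|\mathbf F\|_{W_*^{s,\infty}}<M$. Then $\hat\theta$ is regular at $\mathbf F$, and

$$\sqrt L\,(\hat\theta-\theta)\to\mathcal N(0,\sigma^2)\quad\text{in law}. \tag{16}$$

The limit law of any regular estimator is a convolution of $\mathcal N(0,\sigma^2)$ with another law. Its variance is therefore at least $\sigma^2$.

Confidence intervals follow without estimating $\sigma$, by the sectioning device of [19].

**Corollary of Theorem 3**

Assume in addition that $\sigma>0$. Cut the record into a fixed number $n\ge2$ of equal sections and apply the DCSM to each. Let $\theta_{\rm av}$ and $s_{\rm av}$ be the mean and sample standard deviation of the $n$ results. Then $\theta_{\rm av}$ also satisfies (16), and the Student interval

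$$\theta_{\rm av}\pm t_{n-1,\,1-\alpha/2}\ s_{\rm av}/\sqrt n \tag{17}$$

contains $\theta$ with probability tending to $1-\alpha$.

If $f$ and $g$ do not depend on $y$, then $\theta=h_1=h_2=0$ and $\sigma^2=E(gw^2)$. This is positive unless $x$ and $y$ are independent. Thus (17) gives an asymptotically valid test of the absence of transfer between statistically dependent variables.

### 4.3. A limit for all methods

The loss of accuracy in high dimension is unavoidable, as shown by the next result (Appendix A.6).

**Theorem 4**

Let $D\ge2$, $s\ge1$ and $M>\|\frac12\operatorname{div}\mathbf G\|_{W_*^{s,\infty}}$. There is $\gamma>0$ such that

$$\liminf_{L\to\infty}\ \inf_{\tilde\theta}\ \sup_{\mathbf F\in\mathcal C(s,M)}\ P_{\mathbf F}\big(|\tilde\theta-\theta|\ge\gamma\,r_L\big)\ \ge\ \tfrac14, \tag{18}$$

where the infimum is over all measurable functions of the record.

For additive noise the condition on $M$ is just $M>0$. The bound applies in particular to any estimator that uses only discrete samples of the record.

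**Corollary of Theorems 2 and 4**

Under the condition of Theorem 4, the minimax rate of estimation of the RET is $r_L$. It equals $L^{-1/2}$ if and only if $D\le4s+5$.

The obstruction is the following. The RET averages $f(z,y)$ against the marginal pdf of $z$, which collects contributions from all values of $y$. It therefore couples fine structure of the forcing at one value of $y$ with fine structure of the pdf at a distant value. To measure that coupling, the trajectory must visit nearly the same $z$ at both values, and such coincidences are rare in high dimension.

### 4.4. Summary of the methods

Table 1 places the DCSM among the available methods, and Table 2 gives some values of the exponent in (14).

| Method | Representation of the forcing | Error analysis |
|---|---|---|
| Linear [5,9] | Linear | Limit law and test for linear Gaussian systems |
| CSM and MF [6] | Sum of separable terms | Numerical examples |
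| KNIF [8] | Finite dictionary | Numerical examples |
| DCSM | Any function in (2) | Optimal rate for all $D$; efficiency and intervals for $D\le4s+4$ |

Table 1: Methods for estimating the RET.

| $s$ | Largest $D$ with rate $L^{-1/2}$ | Exponent for $D=10$ | Exponent for $D=20$ |
|---|---|---|---|
| 1 | 9 | 6/13 | 6/23 |
| 2 | 13 | 1/2 | 10/27 |
| 3 | 17 | 1/2 | 14/31 |
| 4 | 21 | 1/2 | 1/2 |

Table 2: Optimal exponent of $1/L$ in the error.

## 5. Discussion and Conclusions

The optimal order of error for the RET between two variables has been found in every dimension, for a nonparametric class of nonlinear systems with additive or multiplicative noise. It is attained by adding a weighted residual to the CSM formula. Below the critical dimension the estimator is efficient and comes with confidence intervals.

The results also locate the curse of dimensionality discussed in [6]. The conditional expectations of the CSM do not affect the rate, since it is $L^{-1/2}$ for every $D$ when $f$ is known. The loss comes from not knowing the equation of the consequential variable. Each further derivative of the forcing postpones it by four dimensions.

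The exponent $(4s+2)/(4s+D-1)$ has the same form as that of an average treatment effect from independent data [13,15], with smoothness indices $s$ and $s+1$, but in dimension $D-3$. Two dimensions are gained because the record is a diffusion path. The third is gained because the difficult perturbations are smooth in the causal variable.

The theory has several limits. It assumes a stationary periodic system, non-degenerate known noise and a continuous record, so noise-free attractors and transient ensembles are not covered. The tuning uses $s$ and $M$, and the constants depend on $D$. The upper bound uses the smoothness of $\partial_y\mathbf F$, whereas the lower bound also holds for the larger class without that condition. No numerical experiments were performed, and nothing is claimed about short records or computing time. Coarse sampling, adaptation to unknown smoothness, and transfers between subspaces or synergetic terms are natural next problems.

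## Appendix A. Proofs of the theoretical results

The estimates (B.1)–(B.6) are established or recalled in Appendix B.

In A.2–A.4 we treat the four blocks as independent stationary trajectories. By the Markov property and (B.2), this changes their joint law by at most $Ce^{-\gamma(\log L)^2}$ in total variation, which does not affect statements in probability. We denote by $\mathbb E$ the expectation over the record.

### A.1. Proof of (8)

By definition,

$$E(\hat H)=\int\bar\rho\,\big(\hat f\,\partial_x\hat c+\tfrac12g\,\partial_x^2\hat c\big)\,d\mathbf X .$$

Write $\hat f=f-(f-\hat f)$ and integrate by parts in $x$. This gives

$$E(\hat H)=\int\Gamma\hat c\,dx\,dy-\int(f-\hat f)\,\bar\rho\,\partial_x\hat c\,d\mathbf X .$$

Adding $E[\hat w(f-\hat f)]$ and subtracting (4) yields (8).

### A.2. Error of the conditional pdf

We show that, with probability tending to one,

$$\|\hat\varphi\|_{H_*^s}+\|\hat\varphi\|_\infty\lesssim1, \tag{A.1}$$

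and that

$$\|\hat\varphi-\varphi\|_2=o_P(1),\qquad \int\Gamma(\hat c-c)=S_1[h_2]+o_P(L^{-1/2}). \tag{A.2}$$

Put $\ell=L^{3/10}$, $\Pi_0=\Pi_{\Lambda_0}$ and $\Delta=\hat q-q$. By (3), $q$ is bounded in $H_*^{s+1}$. By (B.3), the $k$-th coefficient of $\hat q$ has variance $\lesssim L^{-1}\langle k\rangle^{-2}$. The set $\Lambda_0$ lies in $\{\langle k_x\rangle\langle k_y\rangle\le\ell\}$, so it has $\lesssim\ell\log\ell$ elements. Hence

$$\mathbb E\|\hat q-\Pi_0q\|^2_{H_*^{s+1}}\lesssim\frac1L\sum_{\Lambda_0}\langle k\rangle^{2s}\langle k_y\rangle^2\lesssim\frac{\ell^3\log\ell}{L}\to0 . \tag{A.3}$$

Outside $\Lambda_0$ we have $\langle k\rangle^{s+1}\ge\langle k\rangle^s\langle k_y\rangle>\ell$. It follows that $\|q-\Pi_0q\|_{H^1}\to0$ and $\|q-\Pi_0q\|_2\lesssim1/\ell$. By the Cauchy-Schwarz inequality,

$$\|\overline{q-\Pi_0q}\|_\infty\le\ell^{-1}\sum_{k_x}\langle k_x\rangle^s|q_{(k_x,0)}|\lesssim1/\ell .$$

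The random parts of $\|\Delta\|_2$ and $\|\bar\Delta\|_\infty$ have mean $\lesssim L^{-1/2}\log L$. Therefore

$$\|\Delta\|_{H^1}=o_P(1),\qquad \|\Delta\|_2+\|\bar\Delta\|_\infty=O_P(1/\ell). \tag{A.4}$$

With probability tending to one, $\bar{\hat q}\ge m_0/2$ and $\hat q$ is bounded in $H_*^{s+1}$. The product rules of B.3 then bound $\hat c$ in $H_*^{s+1}$, which proves (A.1). Moreover,

$$\hat c-c=\frac{\Delta-c\bar\Delta}{\bar{\hat q}}=\frac{\Delta-c\bar\Delta}{\bar q}-\frac{(\Delta-c\bar\Delta)\,\bar\Delta}{\bar q\,\bar{\hat q}} . \tag{A.5}$$

The functions $c$ and $1/\bar{\hat q}$ have bounded first derivatives. Thus $\|\hat c-c\|_{H^1}\lesssim\|\Delta\|_{H^1}$, which gives the first part of (A.2).

By (2) and (3), $\Gamma$ and $h_2$ are bounded in $H_*^{s-1}$. From (A.4) and (A.5),

$$\int\Gamma(\hat c-c)=\int h_2\Delta+O_P(\ell^{-2}),$$

and $\ell^{-2}=L^{-3/5}$. The deterministic part of $\int h_2\Delta$ satisfies

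$$\Big|\int h_2\,(q-\Pi_0q)\Big|\lesssim\sup_{k\notin\Lambda_0}\langle k\rangle^{-2s}\langle k_y\rangle^{-2}\ \|h_2\|_{H_*^{s-1}}\|q\|_{H_*^{s+1}}\lesssim\ell^{-2}.$$

The random part is $S_1[\Pi_0h_2]-E(\Pi_0h_2)$. By (B.3), it differs from $S_1[h_2]$ by a centred variable of variance $\lesssim\|h_2-\Pi_0h_2\|_{H^{-1}}^2/L=o(1/L)$. This completes the proof of (A.2).

### A.3. Error of the preliminary fit

Put $\kappa=K^{1/2}$, so that $L=\kappa^{4s+d-1}$. Let $e=f-\hat f$ and $\delta=\rho-\hat\rho$.

At a given point, $\tilde\rho_1^{\,Q_1}$ and $\tilde m_1^{Q_1}$ equal $S_1[u]$ and $I_1[u]$, where $u$ is a translate of the Dirichlet kernel of $Q_1$. This kernel satisfies

$$\|u\|_\infty\lesssim\kappa^d,\qquad \|u\|_2^2\lesssim\kappa^d,\qquad \|u\|_{H^{-1}}^2\lesssim\kappa^{d-2}.$$

Apply (B.4) at each point, integrate its $p$-th power over the state-space, and bound the bias by (B.5). We get

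$$\|\tilde\rho_1^{\,Q_1}-\rho\|_p=O_P\big(\kappa^{-2s-1/2}+\kappa^{1-4s}+\kappa^{-s-1}\big)=O_P(\kappa^{-s-1}),$$

$$\|\tilde m_1^{Q_1}-f\rho\|_p=O_P\big(\kappa^{-2s+1/2}+\kappa^{1-4s}+\kappa^{-s}\big)=O_P(\kappa^{-s}).$$

The true $\rho$ and $f$ are admissible in step 2. Hence

$$\|\delta\|_p\le2\|\tilde\rho_1^{\,Q_1}-\rho\|_p+1/L,\qquad m_0\|e\|_p\le2\|f\hat\rho-\tilde m_1^{Q_1}\|_p+1/L .$$

So $\|\delta\|_p=O_P(\kappa^{-s-1})$ and $\|e\|_p=O_P(\kappa^{-s})$.

Also, $\delta$ is bounded in $W^{s+1,p}$ and $e$ in $W^{s,\infty}$. Write $\Pi=\Pi_{Q_2}$. By (B.5), $\Pi\delta$ obeys the same bounds as $\delta$. Since $D/p=1/8$, interpolation (B.6) gives, for $|\beta|\le s$,

$$\|\partial^\beta e\|_\infty=O_P\big(\kappa^{|\beta|-s+1/8}\big),\qquad \|\partial^\beta\delta\|_\infty+\|\partial^\beta\Pi\delta\|_\infty=O_P\big(\kappa^{|\beta|-s-7/8}\big). \tag{A.6}$$

For $e$ and $|\beta|=s$, this is simply the bound in $W^{s,\infty}$.

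### A.4. Proof of (15)

We condition on block 1, within an event on which (A.1) and (A.6) hold with fixed constants and $\|\hat\varphi-\varphi\|_2=o(1)$. Its probability can be made arbitrarily close to one. Below, $\mathbb E$ is the conditional expectation.

The functions $\rho$, $1/\hat\rho$, $\hat R$ and $e$ are bounded in $W_*^{s,\infty}$. The operator $N$ is self-adjoint in $L^2$, and is bounded on $L^2$, $L^\infty$, $H^s$ and $H_*^s$. The function

$$\lambda=\hat\varphi\,e\,\rho/\hat\rho$$

is bounded in $H_*^s$, and $\|\lambda\|_\infty=o(1)$.

By (12) and Theorem 1,

$$\hat\theta_1-\theta=\int\Gamma(\hat c-c)+Z_0+Z_1+Z_2, \tag{A.7}$$

where

$$Z_0=\int e\,(\rho\,\mathbb E\hat w-\bar\rho\hat\varphi),\qquad Z_1=\int e\rho\,(\hat w-\mathbb E\hat w),$$

$$Z_2=S_4[\hat H+\hat we]-E(\hat H+\hat we)+\frac1\tau\int_{\mathcal B_4}\hat w\,(\mathbf B\,d\mathbf W)_i .$$

*The bias $Z_0$.* Blocks 2 and 3 are independent and $\mathbb E\delta_b^\Omega=\Pi_\Omega\delta$. From (11) and (13),

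$$Z_0=-\int(N\lambda)(\delta-\Pi_\Lambda\delta)+\int\frac{\lambda}{\hat\rho}\Big[(N\delta)\delta-(N\Pi\delta)\Pi\delta\Big]-\int\frac{\hat\varphi\,e\,(N\delta)\,\delta^2}{\hat\rho^{\,2}} . \tag{A.8}$$

By Parseval's identity and (10), the first integral is bounded by a constant times

$$\sup_{k\notin\Lambda}\big(\langle k\rangle^{2s+1}\langle k_y\rangle\big)^{-1}\,\|N\lambda\|_{H_*^s}\|\delta\|_{H^{s+1}}\lesssim K^{-2s-1}.$$

The second integral equals $\int(\delta-\Pi\delta)\,\Phi$, with

$$\Phi=N(\lambda\delta/\hat\rho)+(\lambda/\hat\rho)\,N\Pi\delta .$$

By Leibniz's rule and (A.6), both $e\delta$ and $e\,N\Pi\delta$ have $W^{s,\infty}$ norm $\lesssim\kappa^{-s-3/4}$. As $\hat\varphi$ is bounded in $H^s$, we obtain $\|\Phi\|_{H^s}\lesssim K^{-s/2-3/8}$. The second integral is therefore

$$\lesssim K^{-\frac34(2s+1)}\,\|\delta\|_{H^{s+1}}\|\Phi\|_{H^s}\lesssim K^{-2s-9/8}.$$

The third is $\lesssim\|e\|_\infty\|\delta\|_\infty^3\lesssim K^{-2s-5/4}$. Altogether,

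$$|Z_0|\lesssim\varepsilon_L . \tag{A.9}$$

*The size of the weight.* For fixed $k_y$, an element of $\Lambda$ has $\langle k_z\rangle\le K\langle k_y\rangle^{-1/(2s+1)}$, where $k_z\in\mathbb Z^{D-1}$. Since $D\le d$ and $d-3>2s+1$,

$$\sum_{k\in\Lambda}\langle k\rangle^{-2}\lesssim\sum_{k_y}\Big(K\langle k_y\rangle^{-1/(2s+1)}\Big)^{d-3}\lesssim K^{d-3}=L^2\varepsilon_L^2 . \tag{A.10}$$

Thus (B.3) gives $\mathbb E\|\delta_2^\Lambda\|_2^2\lesssim o(1)+L\varepsilon_L^2$.

By (B.3) again, $\delta_b^{Q_2}$ and $N\delta_b^{Q_2}$ have pointwise variance $\lesssim\nu$, where $\nu=K^{3(d-2)/4}/L$. Their means are uniformly $o(1)$. Furthermore,

$$\nu^2=L\varepsilon_L^2\cdot K^{d/2}/L\le L\varepsilon_L^2 .$$

By independence of blocks 2 and 3, the product in (11) has mean squared $L^2$ norm $\lesssim o(1)+\nu^2$. Finally, $\|\hat\varphi\hat R-w\|_2=o(1)$. We conclude that

$$\mathbb E\|\hat w-w\|_2^2\lesssim o(1)+L\varepsilon_L^2 . \tag{A.11}$$

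*The term $Z_1$.* Its linear part is $S_2[\Pi_\Lambda N\lambda]-E(\Pi_\Lambda N\lambda)$, whose variance is $\lesssim\|\lambda\|_2^2/L=o(1/L)$. Up to sign, its bilinear part is

$$\int\frac\lambda{\hat\rho}\,N(\delta_2^{Q_2}-\Pi\delta)\,\delta_3^{Q_2}+\int\frac\lambda{\hat\rho}\,(N\Pi\delta)(\delta_3^{Q_2}-\Pi\delta).$$

Apply (B.3) to block 2, conditionally on block 3, in the first integral. Apply it to block 3 in the second. The variance is

$$\lesssim\|\lambda\|_\infty^2(1+\nu)/L\lesssim o(1/L)+\varepsilon_L^2,$$

where we used $\nu\le1+\nu^2$. Hence $Z_1=O_P(\varepsilon_L)+o_P(L^{-1/2})$.

*The term $Z_2$.* We have

$$\|\hat H-H\|_{H^{-1}}\lesssim\|e\|_\infty+\|\hat\varphi-\varphi\|_2=o(1).$$

By (B.3) and the Itô isometry, applied to block 4,

$$\mathbb E\Big|Z_2-S_4[h_1]-\frac1\tau\int_{\mathcal B_4}w\,(\mathbf B\,d\mathbf W)_i\Big|^2\lesssim\frac{o(1)+\|e\|_\infty^2\,\mathbb E\|\hat w\|_2^2+\mathbb E\|\hat w-w\|_2^2}{L}.$$

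By (A.11), this is $\lesssim o(1/L)+\varepsilon_L^2$.

*Conclusion.* Inserting these bounds and (A.2) in (A.7), we find

$$\hat\theta_1-\theta=S_1[h_2]+S_4[h_1]+\frac1\tau\int_{\mathcal B_4}w\,(dX_i-f\,dt)+O_P(\varepsilon_L)+o_P(L^{-1/2}). \tag{A.12}$$

The same holds for each cyclic permutation. The leading terms are functions of the blocks, so we may return to the original record. After averaging, each leading term is integrated over all four blocks. The gaps contribute $O_P(\log L/L)$, and $4\tau/L\to1$.

Since $h_1+h_2$ is bounded in $L^p$ with $p>D$, the function $v$ is bounded in $W^{2,p}$, and Itô's formula gives

$$\int_0^L(h_1+h_2)\,dt=v(\mathbf X(0))-v(\mathbf X(L))+\int_0^L\nabla v^T\mathbf B\,d\mathbf W .$$

This proves (15).

For the corollary, $e=0$ and $\hat w=0$. Then $Z_0=Z_1=0$ and $Z_2=S_4[h_1]+o_P(L^{-1/2})$, so no term $\varepsilon_L$ appears.

### A.5. Proof of (16, 17) and of efficiency

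For $D\le4s+4$, the remainder in (15) is $o_P(L^{-1/2})$. The ergodic theorem and the martingale central limit theorem give (16).

The martingales belonging to disjoint sections are orthogonal, so they converge jointly to independent normal variables with a common variance. This gives the Student limit behind (17). Their average is the martingale in (15), so $\theta_{\rm av}$ satisfies (16).

We next differentiate the RET. Let a subscript $a$ refer to the forcing $\mathbf F+a\boldsymbol\Psi$, with $\boldsymbol\Psi$ smooth. For $u\in L^2$, let $v_u$ solve $\mathcal Av_u=-(u-E(u))$. Stationarity of $\rho_a$ means that $\int\rho_a(\mathcal Av_u+a\boldsymbol\Psi\cdot\nabla v_u)=0$, that is,

$$\int u\,(\rho_a-\rho)=a\int\rho_a\,\boldsymbol\Psi\cdot\nabla v_u . \tag{A.13}$$

By B.2, $\|\nabla v_u\|_2\lesssim\|u\|_2$, so $\|\rho_a-\rho\|_2=O(a)$. The elliptic estimate for the difference of the two Fokker-Planck equations improves this to $\|\rho_a-\rho\|_{W^{2,p}}=O(a)$. Expanding (4), with (A.5) for $c_a-c$, and then using (A.13), we get

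$$\theta_a-\theta=a\,E(w\Psi_i)+\int(h_1+h_2)(\rho_a-\rho)+O(a^2)=a\,E(\boldsymbol\Psi\cdot\boldsymbol\zeta)+O(a^2). \tag{A.14}$$

For $a=L^{-1/2}$, Girsanov's theorem gives the log-likelihood ratio

$$\frac1{\sqrt L}\int_0^L\boldsymbol\Psi^T\mathbf G^{-1}\mathbf B\,d\mathbf W-\tfrac12E(\boldsymbol\Psi^T\mathbf G^{-1}\boldsymbol\Psi)$$

up to a term tending to zero in probability. The model is thus locally asymptotically normal, with inner product $E(\boldsymbol\Psi^T\mathbf G^{-1}\boldsymbol\Psi')$. In this inner product, the derivative (A.14) is represented by $\mathbf G\boldsymbol\zeta$. That vector lies in the closure of the smooth fields and has squared norm $\sigma^2$. The convolution theorem [20, Theorem 3.11.2] gives the statement about regular estimators.

Finally, the asymptotic covariance between $\sqrt L(\hat\theta-\theta)$ and the log-likelihood ratio is $E(\boldsymbol\Psi\cdot\boldsymbol\zeta)$. By Le Cam's third lemma and (A.14), $\hat\theta$ is regular.

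### A.6. Proof of (18)

We prescribe the pdf and deduce the forcing, a device also used in [21]. If $\rho>0$ is a smooth pdf and $\operatorname{div}\mathbf J=0$, then

$$\mathbf F=\tfrac12\operatorname{div}\mathbf G+\tfrac12\mathbf G\nabla\log\rho+\mathbf J/\rho \tag{A.15}$$

has stationary pdf $\rho$, because its probability flux is $\mathbf J$.

Take $\rho_0=1+\alpha_0\sin(2\pi x)\sin(2\pi y)$. We choose $\alpha_0>0$ so small that (A.15), with $\rho=\rho_0$ and $\mathbf J=0$, has norm less than $M$. For this pdf, $\bar\rho_0=1$, $c=\rho_0$, and $\varphi=2\pi\alpha_0\cos(2\pi x)\sin(2\pi y)$.

**The case $D\le4s+5$.** Keep $\rho=\rho_0$ and take

$$\mathbf J=a\,(\partial_y\chi\,\mathbf n_x-\partial_x\chi\,\mathbf n_y),\qquad \chi=\partial_x\partial_y\log\rho_0\not\equiv0 .$$

By (5), the RET changes by

$$a\int\partial_y\chi\ \partial_x\log\rho_0=-a\int\chi^2 .$$

The Kullback-Leibler divergence between the two records is $\lesssim a^2L$. Take $a$ to be a small multiple of $L^{-1/2}$. Pinsker's inequality makes their total variation distance at most $1/4$, and (18) follows from the two-point testing bound.

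**The case $D\ge4s+6$.** The proof has four steps.

*1) Two families of systems.* In this part, put

$$K=\lceil L^{2/(4s+D-1)}\rceil,\qquad a=\gamma_0K^{-s},\qquad \mu=K^{-(D-1)},$$

with $\gamma_0\le1$ to be chosen. Cut the $z$-space into cubes of side $1/K$. Keep the cubes $C_l$ that lie in $\{0\le x\le1/8\}$. Their number is of order $1/\mu$.

Let $\omega$ be one outer variable. Let $\phi\ne0$ be smooth with support inside the open unit cube of $z$-space. On $C_l$, put

$$u_l=(\partial_\omega\phi)(Kz-l),\qquad u_l'=(\partial_x\phi)(Kz-l),$$

and extend both by zero. Let $\chi_1(y)$ and $\chi_2(y)$ be smooth, non-negative and non-zero, supported in $(0.6,0.9)$ and $(0.1,0.4)$ respectively. For signs $\xi_l=\pm1$, define $\mathbf F_{\xi,\pm}$ by (A.15) with

$$\rho_\xi=\rho_0\Big(1+\frac aK\,\chi_1\sum_l\xi_lu_l\Big),\qquad \mathbf J=\pm\,a\,\chi_2\sum_l\xi_l\,(u_l\,\mathbf n_x-u_l'\,\mathbf n_\omega). \tag{A.16}$$

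The field $\mathbf J$ is divergence-free. Since $\int u_l\,d\omega=0$, the function $\rho_\xi$ is a pdf whose $(x,y)$ marginal is $\rho_0$. Hence $c$ and $\varphi$ are unchanged.

The perturbation of the forcing has $W_*^{s,\infty}$ norm $\lesssim aK^s=\gamma_0$, because a derivative in $y$ brings no factor $K$. For small $\gamma_0$, all these systems belong to $\mathcal C(s,M)$.

*2) Separation of the RETs.* We have

$$\bar\rho_\xi=1+\frac aK\,\overline{\rho_0\chi_1}\sum_l\xi_lu_l ,$$

and $\rho_\xi=\rho_0$ on the support of $\mathbf J$. The contribution of $\mathbf J$ to (5) is $\int\bar\rho_\xi\,\varphi\,J_x/\rho_0$. Its part linear in $u_l$ vanishes on integration over $\omega$. What remains is $\pm\Theta$, where

$$\Theta=\frac{a^2}K\sum_l\int u_l^2\ \overline{\rho_0\chi_1}\ \ \overline{\chi_2\varphi/\rho_0}\ dz\ \asymp\ \gamma_0^2K^{-2s-1}. \tag{A.17}$$

Here we used that $\varphi$ is bounded below by a positive constant for $0\le x\le1/8$ and $0.1\le y\le0.4$.

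The rest of (5) is the same for both families. Its integrand depends on $\xi_l$ only over $C_l$, where changing $\xi_l$ changes it by $O(a)$. Therefore

$$\theta(\mathbf F_{\xi,\pm})=\theta_*+\sum_l\xi_l\,\vartheta_l\pm\Theta,\qquad |\vartheta_l|\lesssim a\mu, \tag{A.18}$$

with $\theta_*$ independent of $\xi$ and of the family.

Let the $\xi_l$ be independent fair signs. The sum in (A.18) has standard deviation $\lesssim aK^{-(D-1)/2}$. This is $o(\Theta)$, because $(D-1)/2>s+1$.

*3) Divergence between the mixtures.* Let $P_\pm$ be the law of the record averaged over $\xi$. Put $t_l=(a/K)\chi_1u_l$. From

$$\log(1+\xi_lt_l)=\tfrac12\log(1-t_l^2)+\xi_l\operatorname{artanh}t_l$$

we obtain

$$\mathbf F_{\xi,\pm}=\mathbf F^0+\sum_l\xi_l\,(\mathbf U_l\pm\mathbf V_l),$$

$$\mathbf U_l=\tfrac12\mathbf G\nabla\operatorname{artanh}t_l,\qquad \mathbf V_l=\frac{a\chi_2}{\rho_0}(u_l\mathbf n_x-u_l'\mathbf n_\omega).$$

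The field $\mathbf F^0$ depends neither on $\xi$ nor on the family. The fields $\mathbf U_l$ and $\mathbf V_l$ are $O(a)$. They vanish outside $A_l=C_l\times(0.6,0.9)$ and $A_l'=C_l\times(0.1,0.4)$ respectively. These sets are all disjoint and have volume at most $\mu$. Define

$$Y_l(t)=\operatorname{artanh}t_l(\mathbf X(0))+\int_0^t\mathbf U_l^T\mathbf G^{-1}(d\mathbf X-\mathbf F^0dt'),$$

$$Y_l'(t)=\int_0^t\mathbf V_l^T\mathbf G^{-1}(d\mathbf X-\mathbf F^0dt').$$

As the supports are disjoint, the quadratic term in Girsanov's formula does not depend on $\xi$. The posterior law of $\xi$ given the record up to time $t$ is therefore proportional to $\prod_l\exp[\xi_l(Y_l\pm Y_l')]$. By the innovation theorem [22, Chapter 7], the forcing under $P_\pm$, in the filtration of the record, is

$$\mathbf F^0+\sum_l\tanh(Y_l\pm Y_l')\,(\mathbf U_l\pm\mathbf V_l).$$

Since $\tanh$ is odd and 1-Lipschitz, these two forcings differ by at most $2|Y_l'||\mathbf U_l|$ on $A_l$, and by at most $2|Y_l||\mathbf V_l|$ on $A_l'$. The initial pdf is $\rho_0$ under both mixtures. Girsanov's formula then gives

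$$\mathrm{KL}(P_+\|P_-)\lesssim a^2\sum_l\int_0^L\mathbb E_+\Big[\mathbf 1_{A_l'}(\mathbf X(t))\,Y_l(t)^2+\mathbf 1_{A_l}(\mathbf X(t))\,Y_l'(t)^2\Big]dt . \tag{A.19}$$

We bound the first term for each fixed $\xi$. The second is treated in the same way. Under $\mathbf F_{\xi,+}$,

$$dY_l=\mathbf U_l^T\mathbf G^{-1}\mathbf B\,d\mathbf W+\xi_l\,\mathbf U_l^T\mathbf G^{-1}\mathbf U_l\,dt .$$

By (B.1), the expected time spent in $A_l$ from any starting point is $\lesssim1+L\mu$. Also $a^2L\mu\le K^{-(D-1)/2}\le1$. The Itô isometry and the Markov property give

$$\mathbb E\,[Y_l(t_2)-Y_l(t_1)]^2\lesssim a^2\mu\,(t_2-t_1)\,\big[1+a^2(1+L\mu)\big]\lesssim a^2\mu\,(t_2-t_1).$$

Moreover, $\mathbb EY_l(0)^2\lesssim a^2\mu$. The times $t\le1$ therefore contribute $\lesssim a^4$ to (A.19).

For $t\ge1$, put $\eta=L^{-2/D}$ and split $Y_l(t)$ into three parts.

- The value $Y_l(t-1)$. Given the past at time $t-1$, the event $\mathbf X(t)\in A_l'$ has probability $\lesssim\mu$ by (B.1). The contribution is $\lesssim\mu\cdot a^2\mu L$.
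- The increment over $[t-1,t-\eta]$. Given the past at time $t-\eta$, the same event has probability $\lesssim\mu\eta^{-D/2}=\mu L$. The contribution is $\lesssim\mu L\cdot a^2\mu$.
- The increment over $[t-\eta,t]$. It vanishes unless the path visits $A_l$ during that interval. Ending in $A_l'$ then requires $y$ to move by at least $0.2$ within time $\eta$. The coefficients are bounded, so this has probability $\lesssim e^{-\gamma_1/\eta}$ for some $\gamma_1>0$. The increment has bounded fourth moment, so its contribution is smaller than any power of $1/L$.

Summing over the $\lesssim1/\mu$ cubes and integrating in time,

$$\mathrm{KL}(P_+\|P_-)\lesssim a^4L^2\mu+o(1)\le\gamma_0^4+o(1). \tag{A.20}$$

*4) Conclusion.* Choose $\gamma_0$ so that the divergence is at most $1/8$ for large $L$. By Pinsker's inequality, the total variation distance is at most $1/4$. Any test between $P_+$ and $P_-$ then has error probabilities with sum at least $3/4$.

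By (A.18) and Chebyshev's inequality, $|\theta-\theta_*\mp\Theta|\le\Theta/2$ with probability tending to one under $P_\pm$. On that event, the sign of $\tilde\theta-\theta_*$ identifies the family whenever $|\tilde\theta-\theta|<\Theta/2$. Hence, for some system in one of the families,

$$P\big(|\tilde\theta-\theta|\ge\Theta/2\big)\ge3/8-o(1).$$

Since $\Theta\asymp r_L$, this proves (18).

## Appendix B. Technical details

### B.1. Regularity and mixing

For uniformly elliptic operators with smooth principal part and bounded forcing, Aronson's Gaussian bounds [23] show that the transition density on the torus satisfies

$$P_t(\mathbf X,\mathbf X')\lesssim\max(1,t^{-D/2}),\qquad P_1(\mathbf X,\mathbf X')\gtrsim1 . \tag{B.1}$$

It follows that $\rho$ is bounded above and below. Doeblin's argument gives

$$\sup_{\mathbf X}\int|P_t(\mathbf X,\cdot)-\rho|\lesssim e^{-\gamma t}. \tag{B.2}$$

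In non-divergence form, the stationary Fokker-Planck equation has a smooth principal part and lower-order coefficients bounded in $W^{s-1,\infty}$. Elliptic $L^p$ regularity [24, Theorems 9.11 and 9.19] bounds $\rho$ in $W^{s+1,p}$.

Differentiating in $y$ gives the same equation for $\partial_y\rho$, with a right-hand side bounded in $W^{s-1,p}$ by (2). This proves (3). Since $p>D$, the functions satisfying (3) are also bounded in $W_*^{s,\infty}$.

### B.2. Fluctuations of time averages

For $u\in L^2$,

$$\operatorname{Var}S_b[u]\lesssim\|u\|_{H^{-1}}^2/L . \tag{B.3}$$

For bounded $u$,

$$\begin{aligned}\big(\mathbb E\,|S_b[u]-E(u)|^p\big)^{1/p}&\lesssim L^{-1/2}\|u\|_{H^{-1}}+L^{-1}\|u\|_\infty,\\ \big(\mathbb E\,|I_b[u]-E(uf)|^p\big)^{1/p}&\lesssim L^{-1/2}\|u\|_{2}+L^{-1}\|u\|_\infty .\end{aligned} \tag{B.4}$$

To prove these, take $u$ bounded. Let $v_u$ solve $\mathcal Av_u=-(u-E(u))$ with $E(v_u)=0$. By (B.2) and the $W^{2,p}$ estimate,

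$$\|v_u\|_\infty+\|\nabla v_u\|_\infty\lesssim\|u\|_\infty .$$

The identity $E(\mathcal Av_u^2)=0$ gives

$$\tfrac12E(\nabla v_u^T\mathbf G\nabla v_u)=\int u\rho v_u\lesssim\|u\|_{H^{-1}}\|v_u\|_{H^1}.$$

Poincaré's inequality then yields $\|v_u\|_{H^1}\lesssim\|u\|_{H^{-1}}$.

By Itô's formula, $\tau(S_b[u]-E(u))$ is a difference of two values of $v_u$ plus $\int\nabla v_u^T\mathbf B\,d\mathbf W$. This proves (B.3), which extends to $L^2$ by density.

For a function $U\ge0$ and an integer $n$, the Markov property and (B.1) give

$$\mathbb E\Big(\int_0^\tau U\,dt\Big)^n\le n!\,\Big(\sup_{\mathbf X}\mathbb E_{\mathbf X}\int_0^\tau U\,dt\Big)^n\lesssim\big(\|U\|_\infty+L\|U\|_1\big)^n .$$

Take $n=p/2$ and $U=|\nabla v_u|^2$. The Burkholder-Davis-Gundy inequality gives the first line of (B.4). For the second line, write

$$I_b[u]=S_b[uf]+\frac1\tau\int_{\mathcal B_b}u\,(\mathbf B\,d\mathbf W)_i$$

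and use the same argument with $U=u^2$.

### B.3. Fourier and product estimates

For the cube $Q$ of half-side $n\ge1$ and $1<p<\infty$, the theorems of Riesz and Jackson give [25]

$$\|\Pi_Qu\|_{W^{m,p}}\lesssim\|u\|_{W^{m,p}},\qquad \|u-\Pi_Qu\|_p\lesssim n^{-m}\|u\|_{W^{m,p}} . \tag{B.5}$$

For $|\beta|+D/p<m$, the Gagliardo-Nirenberg inequality [26] gives

$$\|\partial^\beta u\|_\infty\lesssim\|u\|_p^{1-\varrho}\,\|u\|_{W^{m,p}}^{\varrho},\qquad \varrho=(|\beta|+D/p)/m . \tag{B.6}$$

We also use three product and embedding rules.

- By Leibniz's rule, multiplication by an element of $W_*^{m,\infty}$ is bounded on $H_*^m$.
- In the $(x,y)$ plane, $H_*^1\subset L^\infty$, since $\sum_k\langle k\rangle^{-2}\langle k_y\rangle^{-2}<\infty$.
- In that plane, multiplication by a function of $x$ belonging to $H^{s+1}$ is bounded on $H_*^{s+1}$. Its derivatives up to order $s$ are bounded. The term containing its derivative of order $s+1$ is controlled by $\sup_x\|u(x,\cdot)\|_{H^1}\lesssim\|u\|_{H_*^1}$.

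## Appendix C. List of symbols and acronyms

| Symbol | Meaning |
|---|---|
| $x,\ y,\ z$ | Consequential variable, causal variable, all variables except $y$ |
| $f,\ g$ | Forcing and diffusivity of $x$ |
| $\rho,\ q,\ c,\ \varphi$ | Full pdf, pdf of $(x,y)$, conditional pdf of $y$ given $x$, its $x$-derivative |
| $\bar u$ | Integral of $u$ over $y$ |
| $\theta,\ \hat\theta$ | RET from $y$ to $x$ and its DCSM estimate |
| $w,\ h_1,\ h_2,\ \boldsymbol\zeta$ | Sensitivities of the RET |
| $L,\ D,\ s$ | Record length, dimension, smoothness |
| $S_b,\ I_b$ | Time average and Itô average over block $b$ |
| $r_L,\ \sigma^2$ | Optimal rate and optimal asymptotic variance |
| RET | Rate of entropy transfer |
| CSM, DCSM | Causal Sensitivity Method and its debiased version |
| MF, KNIF | Model fitting with CSM [6]; Koopman estimator [8] |
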